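\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[bookmarks=false]{hyperref}

\title{A short proof of strong solidity for $q$-Araki-Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
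\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\, \bar{\otimes}\,}

\begin{document}

\begin{abstract}
We give a short proof that the $q$-Araki-Woods factor $\Gamma_q(\sH_\R,U)''$ is strongly solid
for every $q\in(-1,1)$ and every orthogonal representation $U$.
This theorem is due to Ding and Tan for almost periodic $U$ and to Isono in general.
The proof uses neither the continuous core nor any weak containment of bimodules.
It also yields the theorem of Ding and Tan that separates $q$-Araki-Woods factors from free ones.
\end{abstract}
\maketitle

\section{Introduction}

The $q$-Araki-Woods algebras $\Gamma_q(\sH_\R,U)''$ of Hiai \cite{Hia03} depend on a number $q\in(-1,1)$
and an orthogonal representation $U:\R\to\cO(\sH_\R)$.
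The family includes the free Araki-Woods factors of Shlyakhtenko \cite{Sh97}, for $q=0$,
and the $q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS91}, for trivial $U$.

A von Neumann algebra $M$ is strongly solid if, for each diffuse amenable subalgebra $Q\subset M$ with expectation,
the group $\cN_M(Q)=\{u\in\cU(M)\mid uQu^*=Q\}$ generates an amenable von Neumann algebra.
Ozawa and Popa discovered this property in the free group factors \cite{OP10}.
It was then established for $q$-Gaussian algebras \cite{Av11,DP23} and for free Araki-Woods factors \cite{BHV18}.
Ding and Tan \cite{DT25} proved it for $\Gamma_q(\sH_\R,U)''$ with $U$ almost periodic.
They estimate products of Wick words to show that certain bimodules are weakly coarse,
deduce a dichotomy between amenability and relative proper proximality in the continuous core,
and conclude with the weak compactness theorem for stable normalizers of \cite{BHV18}.
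Isono \cite{Iso26} recently removed almost periodicity.
His proof also uses those estimates and that weak compactness argument.
It combines them with an approximation by almost periodic representations,
an Akemann-Ostrand property relative to tensor length,
and a description of the subalgebras on which the malleable deformation converges uniformly.

This article proves strong solidity for all $q$ and $U$ (Theorem~\ref{thm: strong solid}) by a shorter route.
Besides general von Neumann algebra theory and the basic formulas of the $q$-Fock space,
the only input is the weak$^*$ complete metric approximation property \cite{ABW18},
which the weak compactness argument of the earlier proofs also requires.
There are two simplifications.

The first replaces the bimodule estimates by an identity.
The Fock space of $\sH\oplus\sH$ factors as $\cF_q(\sH)\ot\cE$, with the left creation operators of the first summand
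acting on the first leg. The right creation operators then act on the second leg,
up to the single term $r(\eta)\ot q^N$, where $N$ is the number operator (Lemma~\ref{lem: factorization}).
This gives the Akemann-Ostrand type statement that we need, in any dimension.
The same factorization shows that a state which is normal on $M$ and central for a diffuse subalgebra
gives no mass to tensors of bounded length (Lemma~\ref{lem: escape}).

The second is a form of the weak compactness theorem of \cite{OP10} that needs no trace (Proposition~\ref{prop: weak compactness}).
We apply the construction of Ozawa and Popa to all vectors of $L^2M$ at once,
so the normalizer does not have to fix any of them.
As a result, continuous cores, stable normalizers, intertwining by bimodules and proper proximality all drop out of the proof.

Ding and Tan also proved, extending \cite{Cas23}, that for $q\neq0$ the factor $\Gamma_q(\sH_\R,U)''$ is not a free Araki-Woods factor
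when $U$ has a nonzero weakly mixing part, or an infinite dimensional almost periodic part with bounded spectrum.
They separated it from the factors of finite dimensional representations as well.
In Theorem~\ref{thm: non-iso} we recover both statements from the same factorization,
without biexactness \cite{DP23} or Kuzmin's nuclearity theorem \cite{Ku23}.
The further results of \cite{DT25} on cores, fullness, biexactness and inclusions are not revisited.

\section{Preliminaries and notations}

Inner products are linear in the second variable.
As in \cite{DT25}, orthogonal representations are strongly continuous and act on separable spaces.
The symbol $\lim_\omega$ denotes a limit along a cofinal ultrafilter on the index set at hand,
taken in the weak$^*$ topology in the case of operators.

\subsection{Standard forms and amenability}\label{sec: general}

Let $M$ be a von Neumann algebra with separable predual, in standard form on $L^2M$ with conjugation $J$; see \cite[Chapter IX]{Ta03}.
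Each $\varphi\in M_*^+$ is implemented by a unique vector $\varphi^{1/2}$ of the positive cone, and
\begin{equation}\label{eq: PS}
\|\varphi^{1/2}-\psi^{1/2}\|^2\leq\|\varphi-\psi\|.
\end{equation}
The cone is fixed pointwise by $J$. It is preserved by $xJxJ$ for $x\in M$, by positive central elements,
and by the canonical unitary implementations of automorphisms.
Standard forms and canonical implementations are compatible with tensor products.
We call a state on $\B(L^2M)$ \emph{binormal} if its restrictions to $M$ and $M'$ are normal.
For a subalgebra $D\subset M$, a functional on $\B(L^2M)$ is \emph{$D$-central} if it is invariant under $\Ad(u)$ for all $u\in\cU(D)$.

By Takesaki's theorem, a subalgebra admits an expectation preserving a faithful normal state $\psi$
exactly when it is globally invariant under the modular group $\sigma^\psi$.
If $M$ is diffuse, it contains a diffuse abelian subalgebra with expectation
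(\cite[Theorem 11.1]{HS90}; see also \cite[Lemma 2.1]{HU16}).

Amenable means injective. This property passes to commutants and to subalgebras with expectation.
By \cite{Con76} (see also \cite[Sections 3.8 and 9.3]{BO08}), an amenable algebra $B$ on a separable Hilbert space
is approximately finite dimensional, and the multiplication map on $B'\ot_{\rm alg}B$ is continuous for the minimal norm.
We will use that $B$ remains amenable after adjoining either a unitary $v$ that normalizes it,
or an amenable algebra $B_1$ that commutes with it.
Indeed, one obtains a conditional expectation from $B'$ onto the commutant of the enlarged algebra by averaging,
over the powers of $v$ in the first case,
and over the unitary groups of an increasing generating sequence of finite dimensional subalgebras of $B_1$ in the second.

\subsection{$q$-Araki-Woods factors}

The following facts can be found in \cite{BS91,BKS97,Hia03}.
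Write $U_t=A^{it}$ on the complexification $\sH_\C$ of $\sH_\R$. Complex conjugation carries $A$ to $A^{-1}$.
Let $\sH$ be the completion of $\sH_\C$ for $\langle\xi,\eta\rangle_U=\langle\xi,2A(1+A)^{-1}\eta\rangle$.
The norm of $\sH$ agrees with the original one on $\sH_\R$.

The $q$-Fock space is $\cF=\cF_q(\sH)=\C\Omega\oplus\bigoplus_{n\geq1}\sH^{\ot n}$,
where the inner product of $\sH^{\ot n}$ is twisted by the positive invertible operator $\sum_{\sigma\in S_n}q^{{\rm inv}(\sigma)}\sigma$.
For operators on $\sH^{\ot n}$ that commute with the permutations, the twist changes neither norms nor inequalities.
A contraction $T$ between Hilbert spaces induces the contraction $\cF_q(T)=\bigoplus_nT^{\ot n}$,
and this respects products and adjoints.
We write $P_n$ for the projection onto the tensors of length $n$, and $t^N=\sum_nt^nP_n$ for $|t|<1$, with $0^0=1$.

The creation operators $\ell(\xi)w=\xi\ot w$ and $r(\xi)w=w\ot\xi$ have norm at most $(1-|q|)^{-1/2}\|\xi\|$.
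If $w=\xi_1\ot\cdots\ot\xi_n$ and $w_k$ is $w$ with its $k$-th letter deleted, then
\begin{equation}\label{eq: annihilation}
\ell(\xi)^*w=\sum_{k=1}^nq^{k-1}\langle\xi,\xi_k\rangle_U\,w_k,\qquad
r(\xi)^*w=\sum_{k=1}^nq^{n-k}\langle\xi,\xi_k\rangle_U\,w_k.
\end{equation}
In particular, every contraction $T$ satisfies
\begin{equation}\label{eq: functor}
\cF_q(T)\ell(\xi)=\ell(T\xi)\cF_q(T),\qquad \ell(\xi)^*\cF_q(T)=\cF_q(T)\ell(T^*\xi)^*,
\end{equation}
and the same holds with $r$ in place of $\ell$.

The algebra $M=\Gamma_q(\sH_\R,U)''$ is generated by $W(\xi)=\ell(\xi)+\ell(\xi)^*$, $\xi\in\sH_\R$.
The vector $\Omega$ is cyclic and separating, so $\cF=L^2M$.
The conjugation $J$ preserves $\sH$, and $J\xi=A^{-1/2}\xi$ for $\xi\in\sH_\R\cap{\rm dom}(A^{-1/2})$.
The commutant $M'$ is generated by
\[
JW(\xi)J=r(J\xi)+r(J\xi)^*,\qquad \xi\in\sH_\R.
\]
The polynomials in the $W(\xi)$ are spanned by the Wick words $W(w)$, where $w=\xi_1\ot\cdots\ot\xi_n$ with $\xi_k\in\sH_\R$.
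These are determined by $W(w)\Omega=w$.
By the Wick formula, $W(w)$ is a linear combination of products
\begin{equation}\label{eq: wick}
\ell(\xi_{\sigma(1)})\cdots\ell(\xi_{\sigma(k)})\,\ell(\xi_{\sigma(k+1)})^*\cdots\ell(\xi_{\sigma(n)})^*,
\qquad\sigma\in S_n,\ 0\leq k\leq n,
\end{equation}
with coefficients that do not depend on the vectors.

By \cite[Theorem 1.1]{ABW18}, $M$ has the weak$^*$ complete metric approximation property (W$^*$CMAP):
there is a net of normal finite rank complete contractions $M\to M$ converging to the identity pointwise weak$^*$.

Lastly, we need an observation of Houdayer and Ricard \cite{HR11}, which is obvious for almost periodic $U$.

\begin{lem}\label{lem: finite rank}
There is a sequence of finite rank operators $T_j$ on $\sH$ such that $\|T_j\|<1$, $T_j\sH_\R\subset\sH_\R$ and $T_j\to1$ strongly.
\end{lem}
\begin{proof}
Given $\varepsilon>0$, choose an odd Borel function $f:\R\to\varepsilon\Z$ with $|f(s)-s|\leq\varepsilon$,
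and put $A_\varepsilon=\exp f(\log A)$.
Then $A_\varepsilon^{it}$ is an almost periodic orthogonal representation on $\sH_\R$,
and the norm that it defines on $\sH_\C$ is within a factor $e^{\varepsilon/2}$ of $\|\cdot\|_U$.
The orthogonal projections $p$ of $\sH_\R$ onto its finite dimensional subrepresentations
therefore extend to operators of norm at most $e^\varepsilon$ on $\sH$, and they converge strongly to $1$.
Take $T_j=e^{-2\varepsilon}p$, with $\varepsilon=1/j$ and $p$ large enough.
\end{proof}

\section{Completely positive maps from the doubled Fock space}

Throughout this section $M=\Gamma_q(\sH_\R,U)''$.
For a unital $*$-representation $\pi$ of $\B(L^2M)$, not assumed normal, put
\[
\cB_\pi=\pi(\B(L^2M))''\cap\pi(M')'.
\]
This algebra contains $\pi(M)$.
Our goal is to extend $\pi_{\mid M}$, after a suitable cut-down, to a completely positive map from $\B(L^2M)$ into $\cB_\pi$.

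\begin{prop}\label{prop: extension}
Let $\pi:\B(\cF)\to\B(\cK)$ be a unital $*$-representation and $\zeta\in\cK$ a unit vector
such that $\rho=\langle\zeta,\pi(\cdot)\zeta\rangle$ is binormal.
Let $e$ be the projection onto the closed span of $\pi(\B(\cF))'\pi(M)\pi(M')\zeta$.
Assume one of the following.
\begin{enumerate}[\rm(a)]
\item The state $\rho$ is $D$-central for some diffuse abelian von Neumann subalgebra $D\subset M$.
\item The state $\rho$ vanishes on compact operators, and either $q=0$ or $\dim\sH_\R<\infty$.
\end{enumerate}
Then there is a completely positive contraction $\Theta:\B(\cF)\to\cB_\pi$ with $\Theta(x)=\pi(x)e$ for all $x\in M$.
\end{prop}

Case (b) is used only in Section~\ref{sec: iso}.
The isometries below are a variant of the finite rank deformation used in \cite{DT25}.
The idea of working modulo tensors of bounded length, rather than modulo compact operators, appears in \cite{DY26,Iso26}.

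\begin{note}
Put $\tilde\cF=\cF_q(\sH\oplus\sH)$, with creation operators $\tilde\ell$ and $\tilde r$, and identify $\sH$ with $\sH\oplus0$. Let
\[
\cE=\bigcap_{\xi\in\sH}\ker\tilde\ell(\xi)^*\subset\tilde\cF.
\]
This subspace is graded by length, so $t^N$ acts on it.
With $T_j$ from Lemma~\ref{lem: finite rank}, define isometries $v_j:\sH\to\sH\oplus\sH$ and $V_j:\cF\to\tilde\cF$ by
\[
v_j\xi=T_j^*\xi\oplus(1-T_jT_j^*)^{1/2}\xi,\qquad V_j=\cF_q(v_j).
\]
\end{note}

The unitary in the next lemma is an instance of the Wold decomposition of J\o rgensen, Schmitt and Werner \cite{JSW95}.
What matters here is the form that the right creation operators take in it.

\begin{lem}\label{lem: factorization}
Concatenation of tensors, $w\ot h\mapsto wh$, extends to a unitary $\cF\ot\cE\to\tilde\cF$.
Under this identification, $t^N$ becomes $t^N\ot t^N$, and for $\xi,\eta\in\sH$,
\begin{equation}\label{eq: key}
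\tilde\ell(\xi)=\ell(\xi)\ot1,\qquad
\tilde r(\eta)^*=r(\eta)^*\ot q^N+1\ot\big(\tilde r(\eta)^*{}_{\mid\cE}\big).
\end{equation}
\end{lem}
\begin{proof}
Let $w,w'\in\cF$ be elementary tensors and let $h,h'\in\cE$ be homogeneous.
Since $\tilde\ell(\xi)^*h=0$, formula \eqref{eq: annihilation} gives $\tilde\ell(\xi)^*(wh)=(\ell(\xi)^*w)h$.
Moving the letters of the longer of $w,w'$ across the inner product one at a time,
we get $\langle wh,w'h'\rangle=\langle w,w'\rangle\langle h,h'\rangle$.
So concatenation is isometric.
The orthogonal complement of its range is graded and invariant under every $\tilde\ell(\xi)^*$, $\xi\in\sH$.
A nonzero homogeneous vector of least length in this complement would lie in $\cE$, which is contained in the range.
Hence the complement is zero.

The formulas for $t^N$ and $\tilde\ell(\xi)$ are clear.
The operator $\tilde r(\eta)^*$ commutes with each $\tilde\ell(\xi)^*$, so it preserves $\cE$.
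If $h$ has length $n$, split the sum in \eqref{eq: annihilation} according to whether the deleted letter belongs to $w$ or to $h$.
This gives $\tilde r(\eta)^*(wh)=q^n(r(\eta)^*w)h+w(\tilde r(\eta)^*h)$.
\end{proof}

From now on we identify $\tilde\cF$ with $\cF\ot\cE$. For $X\in\B(\cF)$ and $0\leq t<1$, set
\[
\Theta_j(X)=V_j^*(X\ot1)V_j,\qquad K_j(t)=V_j^*(1\ot t^N)V_j.
\]
Each $\Theta_j$ is a normal u.c.p.\ map on $\B(\cF)$.
On $M$ it is the second quantization of $T_j$ from \cite{HR11,Was17}, as the following proof shows.

\begin{lem}\label{lem: deformation}
With this notation, the following hold.
\begin{enumerate}[\rm(1)]
\item For $x\in M$, one has $\Theta_j(x)\in M$ and $\Theta_j(x)\to x$ strongly.
\item For $X\in\B(\cF)$ and $y=r(\eta)+r(\eta)^*$ with $\eta\in\sH$,
\[
\big\|[\Theta_j(X),y]-V_j^*([X,y]\ot q^N)V_j\big\|\to0.
\]
\item For each $j$ and $t$, there are $0\leq\beta<1$ and a positive compact operator $C$ such that
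$K_j(t)\leq\beta^N$ and $K_j(t)\leq t+C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\xi\in\sH$ we have $v_j^*\xi=T_j\xi$, so $\tilde\ell(\xi)^*V_j=V_j\ell(T_j\xi)^*$ by \eqref{eq: functor}.
Applying this and its adjoint to the products \eqref{eq: wick} gives $\Theta_j(W(w))=W(\cF_q(T_j)w)$.
By normality, $\Theta_j(x)\in M$ and $\Theta_j(x)\Omega=\cF_q(T_j)x\Omega$ for all $x\in M$.
The convergence follows because $\cF_q(T_j)\to1$ strongly and $\Omega$ is separating.

(2) By \eqref{eq: functor}, $V_jy=(\tilde r(v_j\eta)+\tilde r(v_j\eta)^*)V_j$.
Moreover $\|v_j\eta-\eta\|^2=2\real\langle\eta,\eta-T_j\eta\rangle_U\to0$.
Hence $\|V_jy-\tilde yV_j\|\to0$, where $\tilde y=\tilde r(\eta)+\tilde r(\eta)^*$.
It remains to note that $[X\ot1,\tilde y]=[X,y]\ot q^N$ by \eqref{eq: key}.

(3) The positive operator $G=\cF_q(1\oplus t)$ commutes with $\tilde\ell(\xi)$ for $\xi\in\sH$.
It therefore preserves $\cE$ and equals $1\ot G_{\mid\cE}$.
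As $G\geq t^N$ on $\tilde\cF$, and in particular on $\cE$, we get $G\geq1\ot t^N$. Thus
\[
K_j(t)\leq V_j^*GV_j=\cF_q(S),\qquad\text{where } S=t+(1-t)T_jT_j^*.
\]
Put $\beta=\|S\|<1$ and let $p$ be the projection onto the range of $T_j$.
Then $S^{\ot n}\leq\beta^n$.
Since $S$ commutes with $p$ and equals $t$ on $\ker p$, we also have $S^{\ot n}\leq t+\beta^np^{\ot n}$.
So we may take $C=\cF_q(\beta p)$.
\end{proof}

The next lemma takes the place of the tensor powers of bimodules in \cite{DT25} and of \cite[Theorem B]{Iso26}.

\begin{lem}\label{lem: escape}
Let $D\subset M$ be a diffuse abelian von Neumann subalgebra.
If a positive functional $\rho$ on $\B(\cF)$ is $D$-central and normal on $M$, then $\rho(P_n)=0$ for all $n$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of all such functionals. Each $\rho\in\Sigma$ vanishes on compact operators.
Indeed, if $f$ is the projection onto a unit vector $\xi$ and $p_1,\dots,p_d\in D$ are projections with sum $1$, then
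\[
\rho(f)=\rho\Big(\sum_kp_kfp_k\Big)\leq\rho(1)\max_k\|p_k\xi\|^2,
\]
and the maximum can be made arbitrarily small since $D$ is diffuse.

Fix $0<t<1$, and let $c\in[0,1]$ be the least constant such that $\rho(t^N)\leq c\rho(1)$ for all $\rho\in\Sigma$.
It suffices to show $c=0$. Given $\rho\in\Sigma$, define a positive functional on $\B(\cF)$ by
\[
\rho'(X)=\lim_\omega\rho\big(V_j^*(X\ot t^N)V_j\big).
\]
We claim that $\rho'\in\Sigma$.
For $x\in M_+$ we have $\rho'(x)\leq\lim_j\rho(\Theta_j(x))=\rho(x)$, so $\rho'$ is normal on $M$.
For $u\in\cU(D)$, put $\delta_j=(u\ot1)V_j-V_ju$. By Lemma~\ref{lem: deformation}(1),
\[
\delta_j^*\delta_j=2-\Theta_j(u^*)u-u^*\Theta_j(u)
\]
lies in $M$ and tends to $0$ weak$^*$, so $\rho(\delta_j^*\delta_j)\to0$.
The Cauchy-Schwarz inequality then gives
\[
\rho'(u^*Xu)=\lim_\omega\rho\big(u^*V_j^*(X\ot t^N)V_ju\big)=\rho'(X),
\]
which proves the claim.

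Since $V_j$ preserves length, $V_j^*(t^N\ot t^N)V_j=t^N$, and so $\rho'(t^N)=\rho(t^N)$.
On the other hand, $\rho'(1)=\lim_\omega\rho(K_j(t))\leq t\rho(1)$ by Lemma~\ref{lem: deformation}(3). Therefore
\[
\rho(t^N)=\rho'(t^N)\leq c\rho'(1)\leq ct\rho(1).
\]
By minimality $c\leq ct$, so $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: extension}]
The projection $e$ belongs to $\pi(\B(\cF))''$ and commutes with $\pi(M)$ and $\pi(M')$.
The vectors of $\cK$ that induce normal functionals on $M$ form a closed subspace,
which contains $\zeta$ and is invariant under $\pi(M)$ and $\pi(M)'$.
So $\pi(\cdot)e$ is normal on $M$, and likewise on $M'$.
Consequently $e\cK$ is the closed span of the sets $\pi(\B(\cF))'\pi(ab)\zeta$,
where $a$ and $b$ are polynomials in the generators $W(\xi)$ and $JW(\xi)J$, respectively.

We claim that
\begin{equation}\label{eq: vanish}
e\,\pi(K_j(|q|))\,e=0\quad\text{for all }j.
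\end{equation}
In case (a), Lemma~\ref{lem: escape} gives $\pi(P_k)\zeta=0$ for all $k$.
For polynomials $a,b$ as above, $P_nab=P_nab(P_0+\cdots+P_k)$ when $k$ is large.
Hence $\pi(P_n)e=0$ for all $n$. The series defining $\beta^N$ converges in norm, so $\pi(\beta^N)e=0$,
and \eqref{eq: vanish} follows from Lemma~\ref{lem: deformation}(3).
In case (b), the same lemma shows that $K_j(|q|)$ is compact.
Then $\rho((ab)^*K_j(|q|)ab)=0$, and \eqref{eq: vanish} follows again.

Now define $\Theta(X)=\lim_\omega e\,\pi(\Theta_j(X))\,e\in\pi(\B(\cF))''$.
By Lemma~\ref{lem: deformation}(1) and normality, $\Theta(x)=\pi(x)e$ for $x\in M$.
Let $X$ be self-adjoint and $y=JW(\xi)J$ with $\xi\in\sH_\R$. Then $Y=i[X,y]$ is self-adjoint, so
\[
-\|Y\|K_j(|q|)\leq V_j^*(Y\ot q^N)V_j\leq\|Y\|K_j(|q|).
\]
Together with \eqref{eq: vanish} and Lemma~\ref{lem: deformation}(2), this shows that $\Theta(X)$ commutes with $\pi(y)$.
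These $y$ generate $M'$, and $\pi(\cdot)e$ is normal on $M'$. Hence $\Theta(X)\in\cB_\pi$.
\end{proof}

\section{Structural results for $q$-Araki-Woods factors}

To deduce from Proposition~\ref{prop: extension} that a subalgebra of $M$ is amenable,
we need a representation $\pi$ and a way back from $\cB_\pi$ to that subalgebra.
For normalizers, both are supplied by the following general statement, in which $\cB_\pi$ is defined as before.

\begin{prop}\label{prop: weak compactness}
Let $M$ be a von Neumann algebra with separable predual and the {\rm W$^*$CMAP}, and let $\psi$ be a faithful normal state on $M$.
Let $Q\subset M$ be an amenable von Neumann subalgebra with $Q'\cap M\subset Q$.
Then there are a unital $*$-representation $\pi:\B(L^2M)\to\B(\cK)$ and an isometry $\iota:L^2M\to\cK$ such that:
\begin{enumerate}[\rm(1)]
\item $\pi(x)\iota=\iota x$ for all $x\in M$;
\item the state of $\B(L^2M)$ given by the vector $\iota\psi^{1/2}$ is binormal and $(Q\cap M^\psi)$-central,
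where $M^\psi$ is the centralizer of $\psi$;
\item $\iota^*Y\iota$ commutes with $JuJ$ for all $Y\in\cB_\pi$ and $u\in\cN_M(Q)$.
\end{enumerate}
\end{prop}

The functionals $\mu_\alpha$ below, their square roots, and the device of adjoining one normalizing unitary at a time
come from the proof of \cite[Theorem 3.5]{OP10}; see also \cite{Oz12}.
There the vector $\eta$ is the trace vector. Here we let it vary.

\begin{proof}
Put $R=JQJ$, $\cM=M\ovt R$ and $\cC=M\ot_{\min}R$.
Represent $\cM$ in standard form on $L^2M\ot L^2R$, with conjugation $\cJ=J\ot J_R$.
Let $Z$ be the center of $R$ and $m:\cC\to\B(L^2M)$ the multiplication map.
The hypothesis $Q'\cap M\subset Q$ says that $m(\cC)'=Z$.

\smallskip\noindent\emph{Step 1: extending the multiplication map.}
Let $(\phi_\alpha)_{\alpha\in I}$ be a net given by the W$^*$CMAP.
Each $\phi_\alpha$ is normal and of finite rank, so $a\ot b\mapsto\phi_\alpha(a)b$ extends, by means of slice maps,
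to a normal map $\Psi_\alpha:M\ovt M'\to\B(L^2M)$.
Let $B\subset M'$ be amenable.
On $M\ot_{\min}B$, the map $\Psi_\alpha$ is $\phi_\alpha\ot\id$ followed by multiplication, so it is completely contractive.
By Kaplansky's density theorem, it is completely contractive on $M\ovt B$. Thus
\[
\Psi(X)=\lim_\omega\Psi_\alpha(X_\alpha),\qquad X=(X_\alpha)\in\ell^\infty(I,M\ovt B),
\]
is a complete contraction. On constant nets from $M\ot_{\min}B$ it is the multiplication map.
Hence $\Psi$ is u.c.p.\ and has these constant nets in its multiplicative domain.

We apply this to $B=R$, and to $B=(R\cup\{v,v^*\})''$ for $v\in J\cN_M(Q)J$, which is amenable by Section~\ref{sec: general}.
For $X\in\ell^\infty(I,\cM)$ and $x\in\cC$, we obtain
\begin{equation}\label{eq: mult domain}
\Psi(x^*Xx)=m(x)^*\Psi(X)m(x),\qquad\Psi\big((1\ot v)^*X(1\ot v)\big)=v^*\Psi(X)v.
\end{equation}

\smallskip\noindent\emph{Step 2: lifting vectors.}
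Let $\cK$ be the Hilbert space ultrapower of $L^2M\ot L^2R$ along $\omega$.
Bounded operators on $L^2M\ot L^2R$ act on $\cK$ coordinatewise, and we put $\pi(X)=X\ot1$.
Call a vector of $\cK$ a \emph{lift} of $\eta\in L^2M$ if it is represented by a bounded net $(\zeta_\alpha)$
in the positive cone of $\cM$ such that
\begin{equation}\label{eq: lift}
\lim_\omega\langle\zeta_\alpha,X_\alpha\zeta_\alpha\rangle=\langle\eta,\Psi(X)\eta\rangle
\quad\text{for all }X\in\ell^\infty(I,\cM).
\end{equation}

Lifts exist. The normal functionals $\mu_\alpha=\langle\eta,\Psi_\alpha(\cdot)\eta\rangle$ on $\cM$
satisfy $\|\mu_\alpha\|\leq\|\eta\|^2$ and $\mu_\alpha(1)\to\|\eta\|^2$.
By polar decomposition and the Cauchy-Schwarz inequality,
\[
\big\|\mu_\alpha-|\mu_\alpha|\big\|^2\leq2\|\mu_\alpha\|\big(\|\mu_\alpha\|-\real\mu_\alpha(1)\big)\to0,
\]
so we may take $\zeta_\alpha=|\mu_\alpha|^{1/2}$.

Suppose that $(\zeta_\alpha)$ and $(\zeta_\alpha')$ represent lifts of $\eta$ and $\eta'$ in this way.
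Choose contractions $X_\alpha\in\cM$ at which the differences of their vector functionals attain their norms.
Then \eqref{eq: PS} and \eqref{eq: lift} give
\[
\lim_\omega\|\zeta_\alpha-\zeta_\alpha'\|^2\leq\|\eta-\eta'\|\,(\|\eta\|+\|\eta'\|).
\]
So each $\eta$ has a unique lift $\Lambda(\eta)$, and the (nonlinear) map $\Lambda:L^2M\to\cK$ is continuous.

Let $x=w(1\ot z)$ with $w\in\cU(\cC)$ and $z\in Z_+$.
Let $v\in J\cN_M(Q)J$, and let $\hat v\in\B(L^2R)$ be the canonical implementation of $\Ad(v)_{\mid R}$. Then
\begin{equation}\label{eq: equivariance}
\Lambda(m(x)\eta)=\cJ w\cJ\,x\,\Lambda(\eta),\qquad\Lambda(v\eta)=(1\ot\hat v)\Lambda(\eta).
\end{equation}
Indeed, the operators $\cJ w\cJ x$ and $1\ot\hat v$ preserve the positive cone, and $\cJ w\cJ$ is a unitary of $\cM'$.
By \eqref{eq: mult domain}, the right hand sides are therefore lifts of $m(x)\eta$ and $v\eta$.

\smallskip\noindent\emph{Step 3: the isometry.}
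Put $\xi=\psi^{1/2}$ and $\zeta=\Lambda(\xi)$.
By \eqref{eq: lift} applied to constant nets, the formula
\[
\iota(m(x)\xi)=x\zeta,\qquad x\in\cC,
\]
defines an isometry $\iota:L^2M\to\cK$, and it satisfies (1).
The state $\rho=\langle\zeta,\pi(\cdot)\zeta\rangle$ equals $\psi$ on $M$.
Since $\cJ\zeta=\zeta$, we also have $\rho(JaJ)=\overline{\psi(a)}$ for $a\in M$, so $\rho$ is binormal.
If $u\in\cU(Q\cap M^\psi)$, then $uJuJ\xi=\xi$. Hence $(u\ot JuJ)\zeta=\zeta$, and $\rho$ is invariant under $\Ad(u)$.
This proves (2).

For (3), we first check that the vectors $m(w)z\xi$, with $w\in\cU(\cC)$ and $z\in Z_+$, are dense in $L^2M$.
Let $\eta\in L^2M$. The vector $\xi$ is separating for the abelian algebra $Z$, so the Radon-Nikodym theorem applies.
After cutting $\eta$ by a projection of $Z$ close to $1$, we find $z\in Z_+$ such that $\eta$ and $z\xi$ induce the same functional on $Z$.
Then $az\xi\mapsto a\eta$, $a\in Z$, defines a partial isometry in $Z'$.
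Its initial space is cyclic for $Z$, so its initial projection is abelian in $Z'$, and in particular finite.
The partial isometry thus extends to a unitary of $Z'=m(\cC)''$.
By Kaplansky's density theorem, this unitary is a strong limit of unitaries $m(e^{ih})$ with $h=h^*\in\cC$.
Density follows.

Now let $Y\in\cB_\pi$.
It commutes with $M'\ot1$ and with $1\ot\B(L^2R)\subset\pi(\B(L^2M))'$, hence with $\cJ\cC\cJ$.
For $\eta=m(w)z\xi$, the first formula of \eqref{eq: equivariance} reads $\Lambda(\eta)=\cJ w\cJ\,\iota\eta$. Therefore
\[
\langle\eta,\iota^*Y\iota\eta\rangle=\langle\Lambda(\eta),Y\Lambda(\eta)\rangle.
\]
By density and continuity, this holds for every $\eta\in L^2M$.
By the second formula of \eqref{eq: equivariance}, the right hand side is unchanged when $\eta$ is replaced by $v\eta$.
So $\iota^*Y\iota$ commutes with every $v\in J\cN_M(Q)J$.
\end{proof}

To arrange the condition $Q'\cap M\subset Q$, we need the following form of solidity.
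It follows from Proposition~\ref{prop: extension} by the averaging argument of Ozawa \cite{Oz04}.

\begin{lem}\label{lem: solid}
Let $\psi$ be a faithful normal state on $M=\Gamma_q(\sH_\R,U)''$ and let $D\subset M^\psi$ be a diffuse abelian von Neumann subalgebra.
Then $D'\cap M$ is amenable.
\end{lem}
\begin{proof}
Averaging $\Ad(u)$ with an invariant mean on the abelian group $\cU(D)$ gives a conditional expectation $E:\B(\cF)\to D'$.
It maps $M$ onto $D'\cap M$ and preserves $\psi$ there.
Take a Stinespring dilation $E=\iota^*\pi(\cdot)\iota$. As $M'\subset D'$, we have $\pi(b)\iota=\iota b$ for $b\in M'$.
The state given by $\zeta=\iota\psi^{1/2}$ is $\langle\psi^{1/2},E(\cdot)\psi^{1/2}\rangle$, which is binormal and $D$-central.
Let $\Theta$ and $e$ be given by Proposition~\ref{prop: extension}.
The range of $\iota$ is the closure of $\pi(M')\zeta$, so $e\iota=\iota$.
Hence $\Phi=\iota^*\Theta(\cdot)\iota$ is u.c.p.\ and agrees with $E$ on $M$.
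Its range commutes with $M'$, and so lies in $M$.
Thus $E\circ\Phi$ is a conditional expectation from $\B(\cF)$ onto $D'\cap M$.
\end{proof}

\begin{thm}[\cite{DT25,Iso26}]\label{thm: strong solid}
Let $q\in(-1,1)$ and let $U:\R\to\cO(\sH_\R)$ be any orthogonal representation.
Then $M=\Gamma_q(\sH_\R,U)''$ is strongly solid.
\end{thm}
\begin{proof}
Let $Q\subset M$ be diffuse, amenable and with expectation, and put $P=\cN_M(Q)''$.
Choose a diffuse abelian $D\subset Q$ with expectation.
Composing the expectations $M\to Q\to D$ with a faithful normal state of $D$ gives a faithful normal state $\psi$ with $D\subset M^\psi$.
The group $\sigma^\psi$ preserves $Q$, hence also $Q'\cap M$ and $P$.

The algebra $Q'\cap M$ lies in $D'\cap M$ with expectation, so it is amenable by Lemma~\ref{lem: solid}.
As in \cite{BHV18}, we pass to $Q_1=Q\vee(Q'\cap M)$.
It is amenable by Section~\ref{sec: general}, it contains $D$ and $Q_1'\cap M$, and it is normalized by $\cN_M(Q)$.

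Apply Proposition~\ref{prop: weak compactness} to $Q_1$ and $\psi$ to get $\pi$ and $\iota$.
Then apply case (a) of Proposition~\ref{prop: extension} to $\zeta=\iota\psi^{1/2}$ to get $\Theta$ and $e$.
The range of $\iota$ is the closure of $\pi(M)\zeta$, so $e\iota=\iota$. Therefore
\[
\Phi=\iota^*\Theta(\cdot)\iota:\B(L^2M)\to(JPJ)'
\]
is a u.c.p.\ map that is the identity on $M$.
Since $P$ is $\sigma^\psi$-invariant, it acts in standard form on $\overline{P\psi^{1/2}}$, with conjugation the restriction of $J$.
Compression to this subspace thus defines a conditional expectation from $(JPJ)'$ onto $P$.
Its composition with $\Phi$ is a conditional expectation from $\B(L^2M)$ onto $P$. So $P$ is amenable.
\end{proof}

\begin{rem}
The stable form of the theorem, proved in \cite{Iso26}, follows by amplification.
Enlarging $U$, we may assume that $M$ is a type III factor \cite{KSW23}.
For a nonzero projection $p\in M$, the algebra $pMp\ovt\B(\ell^2\N)\cong M$ is then strongly solid.
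By \cite[Lemma 3.4]{BHV18}, the normalizer of $Q\ovt\B(\ell^2\N)$ in it generates $s\cN_{pMp}(Q)''\ovt\B(\ell^2\N)$,
where $s\cN_{pMp}(Q)=\{x\in pMp\mid xQx^*\subset Q,\ x^*Qx\subset Q\}$.
So $s\cN_{pMp}(Q)''$ is amenable whenever $Q\subset pMp$ is diffuse, amenable and with expectation.
\end{rem}

\section{Non-isomorphism results}\label{sec: iso}

In this section we assume that
\begin{equation}\label{eq: spectral}
\sL=1_{[\lambda^{-1},\lambda]}(A)\sH_\C\quad\text{is infinite dimensional for some }\lambda\geq1.
\end{equation}
This clearly holds if the almost periodic part of $U$ is infinite dimensional with bounded spectrum.
It also holds if the weakly mixing part is nonzero, because a nonzero spectral subspace of that part contains no eigenvector.

\begin{thm}[\cite{DT25}]\label{thm: non-iso}
Let $q\in(-1,1)\setminus\{0\}$ and let $U$ satisfy \eqref{eq: spectral}.
Then $\Gamma_q(\sH_\R,U)''$ is not isomorphic to $\Gamma_{q'}(\sK_\R,U')''$ whenever $q'=0$ or $\dim\sK_\R<\infty$.
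\end{thm}

The test elements in the proof are those of \cite{Hia03,BCKW23,DT25}.
Proposition~\ref{prop: extension} replaces the appeal to biexactness.

\begin{proof}
Consider the following property of a von Neumann algebra $M$.
For every binormal state $\rho$ on $\B(L^2M)$ that vanishes on compact operators,
all $X_1,\dots,X_d\in\B(L^2M)$ with $a_k:=X_k+X_k^*\in M$, and all self-adjoint $b_1,\dots,b_d\in M'$,
\begin{equation}\label{eq: invariant}
\Big|\sum_k\rho(a_kb_k)\Big|\leq2\,\Big\|\sum_kX_kX_k^*\Big\|^{1/2}\,\Big\|\sum_kb_k^2\Big\|^{1/2}.
\end{equation}
By uniqueness of the standard form, this property is an isomorphism invariant.

It holds for $\Gamma_{q'}(\sK_\R,U')''$ if $q'=0$ or $\dim\sK_\R<\infty$.
Indeed, apply case (b) of Proposition~\ref{prop: extension} to the GNS representation $(\pi,\zeta)$ of $\rho$.
Since $\Theta(X_k)$ commutes with $\pi(b_k)$,
\[
\sum_k\rho(a_kb_k)=2\real\sum_k\langle\Theta(X_k)^*\zeta,\pi(b_k)\zeta\rangle.
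\]
Now \eqref{eq: invariant} follows from the Cauchy-Schwarz inequality and $\Theta(X_k)\Theta(X_k)^*\leq\Theta(X_kX_k^*)$.

We show that the property fails for $M=\Gamma_q(\sH_\R,U)''$.
The space $\sL$ is invariant under complex conjugation, so $\sL\cap\sH_\R$ is infinite dimensional.
Choose inductively a sequence $(e_n)$ in $\sL\cap\sH_\R$ that is orthonormal in $\sH$.
We have $Je_n=A^{-1/2}e_n=g_n+ih_n$, with $g_n,h_n\in\sH_\R$ of norm at most $\lambda^{1/2}$. Hence
\[
e_n=W(e_n)\Omega=J\big(W(g_n)+iW(h_n)\big)J\Omega.
\]
So on both $M'$ and $M$, the vector states of the $e_n$ are dominated by a fixed multiple of the vector state of $\Omega$.
Therefore $\rho=\lim_\omega\langle e_n,\cdot\,e_n\rangle$ is binormal. It vanishes on compact operators since $e_n\to0$ weakly.

Take $X_k=\ell(e_k)$, so that $a_k=W(e_k)$, and take $b_k=Ja_kJ$. For $n\neq k$,
\[
\langle e_n,a_kb_ke_n\rangle=\langle e_k\ot e_n,e_n\ot Je_k\rangle=q\langle e_k,A^{-1/2}e_k\rangle_U.
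\]
Thus the left hand side of \eqref{eq: invariant} is at least $|q|\lambda^{-1/2}d$.
By \eqref{eq: annihilation}, the operator $\sum_kX_kX_k^*$ acts on $\sH^{\ot n}$ as $(p\ot1)\sum_{s=1}^nq^{s-1}\sigma_s$,
where $p$ projects onto the span of $e_1,\dots,e_d$ and $\sigma_s$ moves the $s$-th letter to the front.
Its spectral radius, estimated in the untwisted norm, is at most $(1-|q|)^{-1}$.
As it is self-adjoint on $\cF$, the same bound holds for its norm.
Finally $\|b_k\|\leq2(1-|q|)^{-1/2}$. So \eqref{eq: invariant} would give
\[
|q|\lambda^{-1/2}d\leq4(1-|q|)^{-1}\sqrt d,
\]
which is false for large $d$.
\end{proof}

\end{document}
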